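\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Continuity of volumes along two segments]{Continuity of volumes along two segments -- on a theorem of I.~Rivin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Milnor conjectured that the volume of a spherical or hyperbolic simplex has a limit whenever its dihedral angles do. F.~Luo proved this, and I.~Rivin stated a Lipschitz version for five classes of convex polytopes. We give a short proof of Rivin's theorem, in a corrected form. In $\HH^3$ we obtain the modulus of continuity $\delta\log(1/\delta)$ by integrating Schl\"afli's formula along two line segments. Examples show that a correction is needed: the logarithm cannot be removed, and for general spherical polytopes the Lipschitz estimate holds only when distance is measured along deformations.
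\end{abstract}

\maketitle

\section{Introduction}

A simplex in $\Sp^n$ or $\HH^n$ is determined by its dihedral angles, so its volume $V$ is a function on the set $\Omega$ of angle vectors which occur. Milnor \cite{milnor} conjectured that $V$ extends continuously to $\overline\Omega$, and Luo \cite{luo} proved it. Rivin \cite[Theorem 1]{rivin} (see also \cite{rivin2}) approached the question through Schl\"afli's formula, and asserted that for each of the five classes below $V$ extends to a $C^{0,1}$ function on $\overline\Omega$. Our aim is a short proof of this theorem, with its conclusion corrected.

Polytopes are convex, have labelled faces, and are compact unless we say otherwise. Hyperideal vertices are understood in the Klein model: every edge must meet the open ball, the polar plane of a vertex outside the closed ball must separate it from the other vertices, and $V$ is the volume left after truncating along these planes \cite{bb,ushijima}. A polyhedron is \emph{hyperideal} if it has no vertex in the open ball. We write $|a-b|$ for the $\ell^1$ distance between angle vectors. We write $d(a,b)\in[0,\infty]$ for the infimum of the lengths of paths from $a$ to $b$ in $\Omega$ made of finitely many arcs, each traced by a smooth family of polytopes. Constants $C$ depend only on the class.

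\begin{theorem}\label{main}
Let $\Omega$ be the set of dihedral angle vectors of one of these classes:
\begin{enumerate}
\item polytopes in $\Sp^n$ of one combinatorial type, for which the angles determine the volume;
\item the same in $\HH^n$, $n>3$;
\item tetrahedra in $\HH^3$, each vertex being finite, ideal or hyperideal;
\item hyperideal polyhedra in $\HH^3$ of one combinatorial type;
\item polyhedra in $\HH^3$ of one combinatorial type, with non-obtuse angles.
\end{enumerate}
In cases (3)--(5), $V$ extends to $\overline\Omega$ and satisfies
\begin{equation}\label{loglip}
|V(a)-V(b)|\le C\,|a-b|\,\log\Bigl(2+\frac1{|a-b|}\Bigr).\tag{A}
\end{equation}
In particular $V\in C^{0,\alpha}(\overline\Omega)$ for all $\alpha<1$. In cases (1) and (2),
\begin{equation}\label{lip}
|V(a)-V(b)|\le C\,d(a,b),\tag{B}
\end{equation}
so $V$ extends to a $C^{0,1}$ function on the completion of $(\Omega,d)$. If the polytopes in (1) or (2) are simplices, or are simple and of even dimension, then $d(a,b)$ can be replaced by $|a-b|$, and $V\in C^{0,1}(\overline\Omega)$.
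\end{theorem}

\begin{corollary}
Estimate \eqref{loglip} holds for ideal polyhedra of one combinatorial type.
\end{corollary}
\begin{proof}
They belong to class (4).
\end{proof}

Theorem \ref{main} contains what the arguments of \cite{rivin} give, namely H\"older continuity in $\HH^3$ and estimate \eqref{lip} elsewhere. The conclusion printed there, read literally, fails in four of the five cases.

\begin{theorem}\label{sharp}
In each of cases (3)--(5), estimate \eqref{loglip} is sharp already for tetrahedra, so $V$ need not be Lipschitz. In case (1), there is a combinatorial type in $\Sp^7$ whose members are determined up to isometry by their dihedral angles, but for which $V$ has no continuous extension to $\overline\Omega$.
\end{theorem}

One part of the literal statement is neither proved nor refuted here: we do not know whether $d(a,b)$ can be replaced by $|a-b|$ for every type in case (2). The argument of \cite{rivin} does not decide this, since it applies equally to our spherical example.

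The use of Schl\"afli's formula and of thin cross-sections is due to Rivin. He shows that a long edge forces the angles close to $\partial\Omega$, by means of polar metrics and quasigeodesics, and then applies the Sobolev embedding theorem, which needs a regular boundary. We observe that it is enough to force the angles close to \emph{some} fixed family of hyperplanes, whether or not these bound $\Omega$, because a logarithm can be integrated across a hyperplane. None of those tools is then needed.

Section \ref{simplices} treats cases (1)--(3) and contains the integration lemma. Section \ref{convex} deduces cases (4) and (5) from the following version of Rivin's degeneration estimate, which Section \ref{degeneration} proves without trigonometry.

\begin{theorem}\label{neck}
Let $P\subset\HH^3$ be a compact polyhedron with $N$ vertices, and let $e$ be an edge of length $\ell$. Then there is a set $S$ of edges, containing $e$, whose dihedral angles satisfy
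\[
\Bigl|\,\sum_{f\in S}(\pi-\theta_f)-2\pi\Bigr|\le C_N\exp(-\ell/N).
\]
\end{theorem}

Section \ref{examples} proves Theorem \ref{sharp}. It is not used in the proof of Theorem \ref{main}.

\section{Simplices (and higher dimensions)}\label{simplices}

Schl\"afli's formula \cite{milnor} says that a smooth family of polytopes of one combinatorial type, in curvature $K=\pm1$, satisfies
\begin{equation}\label{schlafli}
K\,dV=\frac1{n-1}\sum_F V_{n-2}(F)\,d\theta_F,\tag{S}
\end{equation}
where $F$ runs over the faces of codimension two. In cases (1) and (2) the coefficients are bounded. On the sphere this is clear. In $\HH^n$ the face $F$ is a union of boundedly many simplices of dimension at least two, and these have bounded volume \cite{hm}. Integration gives \eqref{lip}, as in \cite{rivin}.

\subsection*{Simplices}
Let $G$ be the matrix with $G_{ii}=1$ and $G_{ij}=-\cos\theta_{ij}$, and let $c_{ij}$ be its cofactors. If $G$ has signature $(n,1)$, it is the Gram matrix of a basis $(u_i)$ of Minkowski space. The hyperplanes $u_i^\perp$ meet in the projective points given by the dual basis $(v_i)$, and
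\begin{equation}\label{cof}
\langle v_i,v_j\rangle=c_{ij}/\det G.\tag{G}
\end{equation}

Given simplices with angles $a$ and $b$, join their matrices by a segment (a device going back at least to Plackett \cite{plackett}). Each $\theta_{ij}$ is monotone along it, so the angles trace a path of length $|a-b|$. In the spherical case all the matrices are positive definite, so the path stays in $\Omega$ and we are done.

In the hyperbolic case all proper principal submatrices stay positive definite. Where $\det G<0$, the $v_i$ are timelike by \eqref{cof}, and so span a compact simplex with angles $\theta_{ij}$ or $\pi-\theta_{ij}$. Let $W$ be its volume, and put $W=0$ where $\det G\ge0$. At each of the finitely many zeros of $\det G$ the matrix $(c_{ij})$ has rank one. Hence the edge lengths, given by $\cosh\ell_{ij}=|c_{ij}|/\sqrt{c_{ii}c_{jj}}$, tend to $0$ there. So $W$ is continuous, and for $n>3$ formula \eqref{schlafli} gives $|V(a)-V(b)|\le C|a-b|$.

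For even $n$, Poincar\'e's formula \cite{avs} reads
\[
2K^{n/2}\,V(P)/V(\Sp^n)=\sum_F(-1)^{\dim F}\beta(F),
\]
where $F$ runs over all nonempty faces and $\beta(F)$ is the normalized solid angle at $F$. If $P$ is simple, each nonconstant $\beta(F)$ is the normalized volume of a spherical simplex whose angles are among those of $P$. So $V$ is Lipschitz for $|a-b|$. This proves all the claims about cases (1) and (2).

\subsection*{Two segments}
In $\HH^3$ the coefficients in \eqref{schlafli} are edge lengths, which are unbounded. Let $m$ be the number of edges. Let $\cH\subset\RR^m$ be the union of the hyperplanes $\sum_e\epsilon_e\theta_e=k\pi/2$, where $\epsilon\in\{-1,0,1\}^m\setminus\{0\}$ and $k\in\mathbb Z$, and put
\[
L(\theta)=\log\bigl(2+1/\dist(\theta,\cH)\bigr).
\]

\begin{lemma}\label{two}
Let $U\subset\RR^m$ be bounded, open and convex. Suppose that $W\colon U\to\RR$ satisfies $|W(a)-W(b)|\le C\int_{[a,b]}L\,ds$ for almost every pair $(a,b)$. Then $W$ satisfies \eqref{loglip} for almost every pair.
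\end{lemma}

\begin{proof}
We make a detour, in the manner of Hardy and Littlewood. Only finitely many hyperplanes affect $L$ on $U$. Let $\delta=|a-b|$. Shrink a fixed ball in $U$ towards $a$ by the factor $\delta/\operatorname{diam}U$. The new ball lies in $U$, within $\delta$ of $a$, and has radius proportional to $\delta$. So for some $\eta=\eta(U)>0$, at least half of it consists of points $c$ with $\dist(c,\cH)\ge\eta\delta$. By Fubini's theorem, for almost every $(a,b)$ we can choose such a $c$ so that the hypothesis holds on $[c,a]$ and on $[c,b]$.

Parametrize either segment by $t\in[0,1]$, starting at $c$. The distance to a given hyperplane is the absolute value of an affine function, so it is at least $\eta\delta|1-\lambda t|$ for some real $\lambda$. We have $\int_0^1\log^+(1/|1-\lambda t|)\,dt\le4$: the integrand is at most $\log2$ if $\lambda\le1/2$, and otherwise the integral is at most $2/\lambda$. Summing over the hyperplanes, the mean of $L$ on each segment is at most $C\log(2+1/\delta)$. Both segments have length at most $2\delta$.
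\end{proof}

\subsection*{Tetrahedra}
The angle vectors of compact tetrahedra do not form a convex set \cite{roeder}, so we again extend the volume to a larger domain (compare the generalized volume in \cite{ls}).

Consider any projective polyhedron whose edge \emph{lines} meet $\HH^3$. For a vertex $v$ of an edge $e$, mark a point on the line of $e$: the point $v$ if it lies in the closed ball, and otherwise the intersection with the polar plane of $v$. Join the marked points in the pattern of the truncated polyhedron. This gives a closed surface with planar faces, which may cross itself. Triangulate it, cone it to a point of $\HH^3$, and let $W$ be the absolute value of the sum of the oriented volumes. In classes (3)--(5) we have $W=V$. Two standard properties of $V$ hold for $W$ as well.

\begin{lemma}\label{signed}
$W$ depends continuously on the polyhedron. Along a smooth family without ideal vertices, $|dW|\le\frac12\sum_e\ell_e|d\theta_e|$, where $\ell_e$ is the distance between the two marked points of $e$.
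\end{lemma}

\begin{proof}
The marked points move continuously in the closed ball. If $v$ tends to an ideal point, the distances between its marked points tend to $0$, since any two coincide or realize the distance between lines which become asymptotic. Moving a vertex of a tetrahedron by $s$ changes its oriented volume by at most $3\pi s$, as each face has area at most $\pi$. So we may merge these marked points. After that, no two distinct vertices $p_i$ of a tetrahedron of the cone tend to the same ideal point. Its volume then converges by dominated convergence: in barycentric coordinates the Klein density is $\bigl(\sum_{i,j}t_it_j(1-p_i\cdot p_j)\bigr)^{-2}$, which is at most a constant times the integrable function $\bigl(\sum_{i<j}t_it_j\bigr)^{-2}$.

The second claim is Schl\"afli's formula, whose proof does not need an embedded surface. A plane with unit normal $u$ has normal velocity $f(x)=-\langle x,\dot u\rangle$, and $\Delta f=2f$ on the plane. By Green's formula a face contributes $\frac12\oint\partial_\nu f$ to the derivative of the signed volume. Along an edge, $\partial_\nu f$ is constant and equals the angular velocity of the plane about that edge. So $e$ contributes $\pm\frac12\ell_e\dot\theta_e$. Edges in the polar planes have right angles and contribute nothing.
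\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case (3)]
Let $U=(0,\pi)^6$. Where $G$ has signature $(3,1)$, the four planes $u_i^\perp$ meet pairwise in $\HH^3$, so $W$ is defined. Put $W=0$ on the rest of $U$. By \eqref{cof}, either $\cosh\ell_{ij}$ or $\sinh\ell_{ij}$ equals $|c_{ij}|/\sqrt{|c_{ii}c_{jj}|}$. If $\alpha,\beta,\gamma$ are the angles at $v_i$, then
\[
|c_{ii}|=4\prod_{\pm,\pm}\Bigl|\cos\frac{\alpha\pm\beta\pm\gamma}2\Bigr|\ \ge\ 4\pi^{-4}\dist(\theta,\cH)^4 .
\]
Hence $\ell_{ij}\le CL$.

The function $\det G$ does not vanish identically on any hyperplane where $c_{ii}=0$, because there it is a nonzero quadratic form in the three entries $G_{ij}$, $j\ne i$. So almost every segment in $U$ contains only finitely many zeros of $\det G$ and of $\prod_ic_{ii}$, and no common zero. On such a segment $W$ is continuous where $\det G\neq0$, by Lemma \ref{signed}.

Suppose that we approach a zero of $\det G$ through matrices of signature $(3,1)$. Since $c_{44}\ne0$, we may keep $u_1,u_2,u_3$ convergent in a fixed nondegenerate subspace $w^\perp$. The component of $u_4$ along $w$ has square norm $\det G/c_{44}\to0$. In the limit any three of the $u_i$ span $w^\perp$, so every $v_i$ tends projectively to $w$. The marked points tend to $w$ if it is timelike, and to finite points of the plane $w^\perp$ if it is spacelike. In both cases $W\to0$.

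Thus $W$ is continuous on the whole segment, and Lemma \ref{signed} gives the hypothesis of Lemma \ref{two}. So \eqref{loglip} holds for almost all pairs in the open set $\Omega$, and by continuity for all pairs. In particular $V$ is uniformly continuous, and extends to $\overline\Omega$ with the same estimate.
\end{proof}

\section{Convex polyhedra}\label{convex}

Non-obtuse tetrahedra belong to class (3). For the other polyhedra we use the same classification theorems as \cite{rivin}, but we do not need the inequalities which describe $\Omega$.

\begin{theorem}[Andreev \cite{andreev,rhd}, Bao--Bonahon \cite{bb}]\label{classif}
In case (4), and in case (5) with more than four faces, the dihedral angles give a homeomorphism from the space of isometry classes onto $\Omega$. If $\Omega$ is not empty, it is convex and has nonempty interior in $\RR^m$. Over the interior, the polyhedra have no ideal vertices and depend smoothly on their angles.
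\end{theorem}

The smooth dependence comes from infinitesimal rigidity; see \cite{bb} and, for compact polyhedra, \cite{mont}.

\begin{proof}[Proof of Theorem \ref{main} in cases (4) and (5)]
Let $U$ be the interior of $\Omega$, and let $\theta\in U$. Apply Theorem \ref{neck} to the corresponding polyhedron, truncated in case (4), and to one of its original edges $e$. Edges created by truncation have right angles. So the sum of the angles over the original edges in $S$, a nonempty set, is within $C\exp(-\ell_e/N)$ of a multiple of $\pi/2$. That is, $\dist(\theta,\cH)\le C\exp(-\ell_e/N)$, and so $\ell_e\le CL(\theta)$. By \eqref{schlafli} and Lemma \ref{two}, estimate \eqref{loglip} holds for almost all pairs in $U$. Since $V$ is continuous on $\Omega$ (Lemma \ref{signed}) and $U$ is dense in $\Omega$, it holds on $\Omega$, and $V$ extends as before.
\end{proof}

\section{The degeneration estimate}\label{degeneration}

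\begin{proof}[Proof of Theorem \ref{neck}]
Put $t=\ell/(2N)$ and $r=1/\cosh t$. We may assume $t\ge1$, by taking $C_N$ large. The planes perpendicular to $e$ through the vertices of $P$ cut $e$ into fewer than $N$ pieces, so one piece is longer than $2t$. Use the Klein model, with the midpoint of that piece at the origin and $e$ on the $z$-axis. Then no vertex lies in the slab $|z|\le\tanh t$.

Let $S$ be the set of edges meeting the plane $z=0$. Each of them crosses the two discs which the planes $z=\pm\tanh t$ cut from the ball, and these discs have radius $r$. So each edge in $S$ makes an angle $O(r)$ with the vertical, and meets $z=0$ within $r$ of the origin. At that point the hyperbolic and Euclidean metrics agree up to a factor $1+O(r^2)$. Hence projection along the edge, from the Euclidean horizontal plane to the hyperbolic normal space of the edge, is a linear map which changes lengths by a factor $1+O(r^2)$, and so changes angles by $O(r^2)$. It takes the angle of the polygon $P\cap\{z=0\}$ to the dihedral angle. The Euclidean exterior angles of this polygon add up to $2\pi$, and $r^2\le4\exp(-\ell/N)$.
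\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Counterexamples}\label{examples}

We now prove Theorem \ref{sharp}.

\subsection*{The logarithm}
The regular tetrahedron with angle $\theta$ is hyperideal for $\theta\le\pi/3$, and is compact and non-obtuse for $\theta$ slightly above $\pi/3$. By \eqref{cof}, its edge length satisfies $\cosh\ell=\cos\theta/|1-2\cos\theta|$. Since $dV=-3\ell\,d\theta$,
\[
|V(\pi/3\pm\delta)-V(\pi/3)|\sim3\delta\log(1/\delta)\qquad(\delta\to0).
\]
This proves the claim about cases (3)--(5).

\subsection*{Two pyramids}
Schlenker \cite{schlenker} found that dihedral angles need not determine a polyhedron in $\Sp^3$. We need an example in which the volumes differ.

Let $e_1,\dots,e_8$ be the standard basis of $\RR^8$, and let $|s|<1/4$. In the span of $e_1,e_2$ take unit vectors $u_1,u_3$, bisected by $e_1$, with $\langle u_1,u_3\rangle=s$. In the same plane define $b_\pm$ by $\langle b_\pm,u_1\rangle=1/2$ and $\langle b_\pm,u_3\rangle=\pm1/4$. Then $|b_\pm|<1$ in the Euclidean norm, $b_+$ is a positive combination of $u_1$ and $u_3$, and $\langle b_+,b_-\rangle=3/(16(1-s^2))$. Put
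\[
u_2,\,u_4=b_+\pm\sqrt{1-|b_+|^2}\;e_3,\qquad u_0=b_-+\sqrt{1-|b_-|^2}\;e_4 .
\]
These five vectors are the inward unit normals of a pyramid $P_s\subset\Sp^3$, with base $0$ and sides $1,2,3,4$ in cyclic order. The only angles which depend on $s$ are $\theta_{02}=\theta_{04}=\theta(s)$, where $\cos\theta=-\langle b_+,b_-\rangle$. The function $\theta$ is even, and $\theta'(s)>0$ for $s>0$. So $P_s$ and $P_{-s}$ have the same angles.

The edges $02$ and $04$ have the same length $\ell(s)$. It is supplementary to the angle between the projections of $u_1$ and $u_3$ to $\{u_0,u_2\}^\perp$. All inner products among $u_0,\dots,u_3$ are even in $s$, except $\langle u_1,u_3\rangle=s$. Hence $\cos\ell=(f(s)-s)/g(s)$ with $f,g$ even and $g>0$, and so $\ell(s)>\ell(-s)$ for $s>0$. By \eqref{schlafli},
\[
V(P_s)-V(P_{-s})=\int_0^s\bigl(\ell(\sigma)-\ell(-\sigma)\bigr)\,\theta'(\sigma)\,d\sigma>0 .
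\]

\subsection*{A rigid type which degenerates to both}
Fix $s>0$. For $\varepsilon>0$ and $k=1,\dots,8$, put
\[
w_k=u_0+\varepsilon\,(ke_5+k^2e_6+k^3e_7+k^4e_8+k^5e_2+k^6e_3+\delta_{k8}\,e_1).
\]
Let $\Gamma_\varepsilon$ be the cone generated by $u_1,\dots,u_4,w_1,\dots,w_8$, and let $R_\varepsilon\subset\Sp^7$ be cut out by the dual cone. We use the basis $u_0,e_1,e_2,e_3,e_5,\dots,e_8$. Rescaling its last seven vectors shows that the combinatorial type does not depend on $\varepsilon$.

For $i\ne j$, some linear form vanishes on $e_1,e_2,e_3$ and equals $(k-i)^2(k-j)^2$ at each $w_k$. So $u_1,\dots,u_4,w_i,w_j$ generate a face of $\Gamma_\varepsilon$, which is the direct sum of a four-sided cone and two rays. Thus $R_\varepsilon$ is a polytope with twelve facets, and each facet $w_i^\perp$ meets every other facet in a face of codimension two. Next, $w_1,\dots,w_7$ are independent (Vandermonde), and the $e_1$-coordinate vanishes on them and is positive on the other five generators. So these seven facets are exactly the facets at some vertex.

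It follows that in \emph{any} polytope of this type, the normals of the eight $w$-facets form a basis, and the dihedral angles give the inner products of that basis with all twelve normals. So the angles determine the polytope up to isometry.

Finally, the only linear relation among $u_0,\dots,u_4$ expresses $u_2+u_4$ as a positive combination of $u_1$ and $u_3$, and the same holds at $-s$. So some $T\in GL_4(\RR)$ takes each $u_i(s)$ to a positive multiple of $u_i(-s)$. Extend $T$ by the identity on $e_5,\dots,e_8$. The polytope $R'_\varepsilon$ dual to $T\Gamma_\varepsilon$ has the same type as $R_\varepsilon$. As $\varepsilon\to0$, the unit normals of $R_\varepsilon$ and $R'_\varepsilon$ tend to those of $P_s$ and $P_{-s}$ respectively, with $u_0$ repeated eight times. So their angle vectors have a common limit. By dominated convergence, their volumes tend to $V(P_{\pm s})\,V(\Sp^7)/V(\Sp^3)$, and these two numbers differ. \qed

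\end{document}
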